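# Uniqueness, Isotropy, and Absence of Long-Range Orientational Order in the Disordered Electron Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of classical two-dimensional electrons with the bare Coulomb interaction. The disorder comes from a random donor layer at setback $d$ and from stray donors and acceptors, which may be arbitrarily dilute and arbitrarily remote. We prove that for every $d$ the ground state has a unique thermodynamic limit in distribution, and that this limit is isotropic, ergodic and continuous in $d$. It therefore has neither Bragg peaks nor long-range orientational order, and it is neither a crystal nor a Bragg glass. Annealed states whose excess energy per electron vanishes have the same statistics. The proof uses no elasticity theory. It compares ground states across a boundary, and then uses rare impurity clusters as two-level detectors of the many-electron configuration. The rate at which orientational correlations decay is not determined.

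## I. INTRODUCTION

A dilute electron layer is expected to freeze into the lattice foreseen by Wigner and first observed on helium [1]. In a semiconductor the electrons also feel randomly placed ions. A basic question is whether any of the broken symmetry of the crystal survives when these ions are far away.

Cha and Fertig [2] addressed this by simulated annealing of up to 3200 electrons, supported by continuum elasticity. They found isolated dislocations at weak disorder, and concluded that no setback is large enough to restore the crystal. Near $d=1.15$ lattice constants they found evidence for a transition between an isotropic glass and a hexatic glass, in which orientational correlations decay as a power.

The theory behind this picture is approximate. Nelson [3] argued that quenched impurities always unbind dislocations at low temperature, but weak random stresses alone were later found not to do so [4]. Toner [5] argued that weak pinning destroys the orientational order of a flux lattice. Numerical and renormalization group studies [6] indicate that the dislocation-free pinned solid, or Bragg glass, is unstable in two dimensions. Recent simulations of electrons [7] show the loss of coherence in finite samples.

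Rigorous work rests on the Imry–Ma argument, made precise by Aizenman and Wehr [8]. It has since been quantified [9] and applied to a lattice model of crystallization [10]. These theorems control only the quantity to which the disorder couples. For electrons this is the density, whereas a bond angle is a many-body quantity. The distinction matters, because orientational order survives both thermal fluctuations and weak pinning if dislocations are forbidden [11]. We know of no published proof that disorder destroys it in the electron solid.

We ask three questions. (1) Can the ground state select a lattice or an orientation? (2) Do its statistics depend on the shape of the sample, or on how it is prepared? (3) Can they jump as $d$ varies? We prove that the answer to each is no, provided that the host contains some stray charges.

Section II gives the model and the results. Section III shows that the mean forces on the stray charges are the same in all ground states. Section IV shows that these forces determine all electron correlations. A summary follows in Sec. V.

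## II. MODEL AND RESULTS

We set $e^2/\kappa=1$ and use periodic boundary conditions on a parallelogram of fixed shape and area $L^2$. The donor layer is a Poisson process of unit density at distance $d>0$ from the electrons. Stray donors and acceptors form independent Poisson processes, each of volume density $n_s>0$, at distances $d_s\le z\le L$. The constant $n_s$ may be as small, and $d_s>0$ as large, as one likes. The model of Ref. 2 corresponds to $n_s=0$.

Write $\omega$ for the impurities, with positions $(R_j,z_j)$ and charges $e_j=\pm1$. There are $N=\sum e_j$ electrons. Since $N/L^2\to1$, we disregard the event $N\le0$. Define

$$v_z(x)=(|x|^2+z^2)^{-1/2},\qquad v=v_0,\qquad P_z=-\frac{\partial_zv_z}{2\pi},\qquad w_z=v-v_z .$$

Then $P_z$ is a probability density, $P_z*v=v_z$, and $w_z\geq0$ has integral $2\pi z$. With $\Lambda=\sqrt{-\nabla^2}$ we have $\Lambda v=2\pi\delta$. All kernels are periodized, and the $q=0$ mode of $v_z$ is omitted, as in the Ewald sum.

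The impurities act as an in-plane background $n=\sum_je_jP_{z_j}(\cdot-R_j)$, with potential $V=-v*n$. A configuration $X=\{x_i\}$, with density $\rho=\sum\delta_{x_i}$, has energy

$$H(X)=\sum_{i<j}v(x_i-x_j)+\sum_iV(x_i)+H_b(X).$$

The optional bias $H_b$ may, for example, favor one orientation. It is any continuous, translation invariant function of $X$ alone that changes by at most $\tau_L$ when an electron is added or removed.

Let $E$ be the minimum of $H$ for $N$ electrons. We choose any minimizer measurably, and view it from a uniformly random origin. A function is *local* if it depends only on a bounded region.

**Theorem.** *For each $d>0$ there is a law $\nu_d$ on infinite electron configurations with the following properties.*

*(i) The ground state converges locally in distribution to $\nu_d$ whenever $L\to\infty$, $\tau_L\to0$, and the setback tends to $d$. The limit does not depend on the cell shape, the bias, or the choice of minimizer.*

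*(ii) The law $\nu_d$ is invariant under translations and rotations, and is weakly continuous in $d$.*

*(iii) The law $\nu_d$ is ergodic under every lattice of translations.*

The theorem has four consequences.

*No long-range order.* Let $\psi_6(x_i)$ be the mean of $e^{6i\theta}$ over the bonds from $x_i$ to its Voronoi neighbors, as in Ref. 2. Under $\nu_d$, in mean square as $\ell\to\infty$,

$$\frac1{\ell^2}\sum_{|x_i|<\ell}\psi_6(x_i)\to0,\qquad \frac1{\ell^2}\sum_{|x_i|<\ell}e^{iq\cdot x_i}\to0\quad(q\ne0).$$

The first limit is constant by (iii), and zero by (ii). The second limit is an eigenfunction of translations. It is invariant under any lattice $\Gamma$ with $q\cdot\Gamma\subset2\pi\mathbb Z$, so it is constant, and hence zero.

*No mean lattice.* In a crystal or Bragg glass, the dislocations can be grouped into bounded neutral clusters, which we take to be done by a measurable rule commuting with rigid motions. A connected part of the remaining triangulation covers a positive fraction of the plane. It can be labeled by lattice sites $\mathbf m$ so that $x_{\mathbf m}=\mathsf B\mathbf m+o(|\mathbf m|)$, with $\mathsf B$ invertible.

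This has probability zero. Only finitely many parts can cover more than a given fraction, so their mean lattices form a finite set that is unchanged by translations. This set is nonrandom by (iii). It is then rotation invariant by (ii), and so it is empty.

*Annealed states.* Suppose that $X'$ has $(H(X')-E)/N\to0$ in probability, with no bias. Let $[F]$ be the average of a bounded continuous local function $F$ over all translations of the sample. Then $[F](X')\to\nu_d(F)$ in probability.

To see this, let $X^\pm$ minimize $H\pm\tau L^2[F]$, where $\tau\to0$ so slowly that $\Delta=(H(X')-E)/\tau L^2\to0$. Minimality gives

$$[F](X^+)-\Delta\le[F](X')\le[F](X^-)+\Delta .$$

Both bounds tend to $\nu_d(F)$ by (i) and (iii).

*No first-order transition.* By (ii), the mean of every bounded continuous local observable is continuous in $d$. A hexatic-to-isotropic transition, if there is one, cannot make any of them jump.

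## III. SCREENING AND THE EXCHANGE METHOD

Below, $C$ denotes constants independent of $L$. The letter $K$ denotes random quantities that are tight, that is, bounded in probability as $L\to\infty$. We write $\rho(f)=\sum f(x_i)$, and $D_r(x)$ for a disc, with $D_r=D_r(0)$. Fix a smooth radial probability density $g$ supported in $D_1$, with $g(0)>0$, and put $g_r=r^{-2}g(\cdot/r)$.

### A. Screening

The $p$th cumulant of a Poisson sum is the integral of the $p$th power of its kernel. Since $P_z\le C/z^2$ and $\int P_z=1$, all moments of $n$ and its derivatives are bounded. The same calculation shows that the derivatives of $V$ are tight. Put $b_r(x)=\sup_{D_1(x)}|w_r*n|$. With the Sobolev and Minkowski inequalities we obtain, for $1\le r\le L$ and every $p$,

$$\|g_r*n(x)-1\|_p\le C_pr^{-1/2},\qquad\|b_r(x)\|_p\le C_pr. \tag{1}$$

The norms refer to the disorder average.

Let $\phi=v*\rho+V$, and let $\phi_i=\phi-v(\cdot-x_i)$ be the potential felt by electron $i$. Put

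$$u=\phi-\max_i\phi_i(x_i)+1,\qquad m(x)=\rho(D_1(x))+\int_{D_1(x)}|u| .$$

Our estimates come from moving a single electron, a standard device for Coulomb ground states [12].

**Lemma 1.** *(a) In any configuration with $H\le E+1$, the number of electrons in $D_1(x)$ and their inverse separations are at most $C(1+b_1(x))$. (b) In a ground state, all moments of $m(x)$ are bounded uniformly in $L$, outside an event of vanishing probability.*

*Proof.* By neutrality,

$$\phi_i(x_i)-P_r*\phi_i(x_i)=\sum_{j\ne i}w_r(x_i-x_j)-w_r*n(x_i)+2\pi r/L^2. \tag{2}$$

Move electron $i$ to a point drawn from $P_1(\cdot-x_i)$. The energy cannot fall by more than 1, so for large $L$

$$\sum_{j\ne i}w_1(x_i-x_j)\le2+w_1*n(x_i). \tag{3}$$

This proves (a).

In a ground state, moving the electron with the largest $\phi_i(x_i)$ cannot lower the energy. Since the periodic kernel satisfies $v\ge-C/L$, it follows that $u\ge0$. Equation (2) gives $P_r*u(x_i)\le C+|w_r*n(x_i)|$. By positivity, $g_r*u\le CP_r*u(x_i)$ throughout $D_r(x_i)$.

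Now let $\mathcal U=\{g_r*u>C'r^2\}$, with $C'$ large. Only electrons with $|w_r*n(x_i)|>r^2$ can lie within $r$ of $\mathcal U$. The kernel of $\Lambda$ is negative off the diagonal, so $\int_{\mathcal U}\Lambda(g_r*u)\ge0$. Hence

$$\tfrac12|\mathcal U|-\int(\tfrac12-g_r*n)_+\le\int_{\mathcal U}g_r*n\le\int_{\mathcal U}g_r*\rho\le\#\{i:|w_r*n(x_i)|>r^2\}.$$

Averaging, and using (1) and (a), gives $\mathbb P(0\in\mathcal U)\le C_pr^{-p}$ for every $p$. Thus $\mathbb P(\int_{D_1}u>Cr^4)\le C_pr^{-p}$ for $r\le L$. The event that some unit disc has $\int u>CL^4$ has vanishing probability. Discarding it proves (b). ∎

We also have the identity

$$u=P_1*u+w_1*(\rho-n). \tag{4}$$

With Lemma 1, this shows that $(\omega,X,u)$ has subsequential limits in distribution. Once the Coulomb singularities of nearby electrons are subtracted, $u$ converges locally uniformly. The moment bounds control the $|x|^{-3}$ tails of $P_1$, $w_1$ and $\Lambda$. Each limit is translation invariant and has the following properties.

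- **(G1)** The impurities have their Poisson law, and $\sup_x\mathbb E\,m(x)^2<\infty$.
- **(G2)** $\Lambda u=2\pi(\rho-n)$.
- **(G3)** No rearrangement of finitely many electrons lowers the energy, computed from $u$ and $v$.

We call any law that has these properties and is invariant under a lattice $\Gamma$ a *$\Gamma$-stationary ground state*. Testing (G2) against $g_r$ as $r\to\infty$ shows that its electron density is 1 almost surely.

### B. Exchanging the interiors of two ground states

The Imry–Ma argument is marginal in two dimensions. We therefore need a boundary energy proportional to the perimeter, with no logarithm from the $1/r$ interaction.

Let $(X,u)$ and $(X',u')$ satisfy (G2) and (G3), in impurity potentials that differ by a bounded continuous function $W=V'-V$. Suppose that each has arbitrarily remote points where the potential ($u$ or $u'$) is at most $c$, and arbitrarily remote electrons that feel a potential at least $-c$. In an ergodic state this holds with a nonrandom $c$. Put

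$$\sigma=\rho'-\rho,\qquad\chi=u'-u-W,\qquad M=\int P_\ell(x)\Big[|\sigma|(D_1(x))+\int_{D_1(x)}|\chi|\Big]^2dx,$$

so that $\Lambda\chi=2\pi\sigma$.

**Lemma 2.** *For $\ell\ge1$ there is a disc $\Omega\supset D_\ell$ such that $\int_\Omega W\,d\sigma\le C\ell(M+c\sqrt M)$.*

*Proof.* Take $\Omega=D_{2\ell}(a)$ with $a$ uniform in $D_\ell$, and denote the average over $a$ by $\langle\cdot\rangle$. Let $\sigma_\Omega$ be the restriction of $\sigma$ to $\Omega$.

Exchange the electrons of the two states inside $\Omega$. Restore the particle numbers at remote, widely separated places, at a cost of at most $c$ per electron. Add the two inequalities (G3). The interactions within $\Omega$ cancel, leaving

$$\int_\Omega W\,d\sigma\le2c|\sigma(\Omega)|+|I|,\qquad I=\int(\chi-v*\sigma_\Omega)\,d\sigma_\Omega. \tag{5}$$

We bound the right side by averaging over the cut and decomposing $v$ by scales, in the spirit of Ref. 13.

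Let $\theta$ be a cutoff, smooth on scale $\ell$, equal to 1 on $D_{5\ell}$ and supported in $D_{6\ell}$. We first show that

$$\mathcal N:=\int\frac{|\widehat{\theta\sigma}(q)|^2\,d^2q}{(|q|+1/\ell)^2(1+|q|)}\le C\ell^2M. \tag{6}$$

For $|q|>1$, the weight is bounded by a multiple of the Fourier transform of $e^{-|x|}$. That part therefore follows by counting pairs.

For $|q|\le1$ we use duality. Let $\hat f$ be supported there, with $\|(|q|+1/\ell)\hat f\|_2\le1$. Then $2\pi\int f\theta\,d\sigma=\int\chi\,\Lambda(\theta f)$. Since $\|\Lambda(\theta f)\|_{H^2}\le C$, the local suprema of $\Lambda(\theta f)$ have bounded $L^2$ norm. So $D_{12\ell}$ contributes at most $C\ell\sqrt M$. Outside this disc $|\Lambda(\theta f)|\le C\|\theta f\|_1|x|^{-3}\le C\ell^2|x|^{-3}$, which gives the same bound. This proves (6).

By scaling, $v=c_0\int_0^\infty g_r*g_r\,dr$. Split the integral at $r=1$ and $r=\ell$, so that $v=v^{(1)}+v^{(2)}+v^{(3)}$, and put $\kappa=\Lambda v^{(3)}/2\pi$. Then $\chi=(v^{(1)}+v^{(2)})*\sigma+\kappa*\chi$, and

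$$I=\iint_{\Omega\times\Omega^c}(v^{(1)}+v^{(2)})\,d\sigma\,d\sigma+\int\kappa*\chi\,d\sigma_\Omega-\iint v^{(3)}d\sigma_\Omega\,d\sigma_\Omega .$$

*Short scales.* The kernel $v^{(1)}\le v$ has range 2. A pair $x,y$ is separated by $\partial\Omega$ with probability at most $C|x-y|/\ell$. The mean absolute contribution is thus at most $C\ell M$.

*Intermediate scales.* This term equals $c_0\int_1^\ell dr\int dy\,\xi(\Omega)\xi(\Omega^c)$, where $\xi=g_r(\cdot-y)\theta\sigma$. The integrand vanishes unless $a$ lies in an annulus of area $C\ell r$.

Split $\xi$ into $g_r*\xi$ and $\xi-g_r*\xi$. The first part has total variation at most $Cr\|g_r*\xi\|_2$. The second is neutral, so its masses on $\Omega$ and $\Omega^c$ are opposite. To the second part apply Plancherel's theorem in $a$, using

$$|\hat1_\Omega(q)|^2\le C\ell(|q|+1/\ell)^{-3},\qquad|1-\hat g(rq)|\le C\min(1,r^2q^2).$$

The two parts together give

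$$\int da\,|\xi(\Omega)\xi(\Omega^c)|\le C\ell\int|\hat\xi(q)|^2(|q|+1/r)^{-3}d^2q .$$

Moreover $\int dy\,|\hat\xi(q)|^2=(2\pi)^{-2}\int|\hat g(r(q-p))|^2|\widehat{\theta\sigma}(p)|^2d^2p$. The mean absolute contribution is therefore at most

$$\frac C\ell\int d^2p\,|\widehat{\theta\sigma}(p)|^2\int_1^\ell\frac{r\,dr}{(1+r|p|)^3}\le\frac{C\mathcal N}\ell\le C\ell M .$$

*Long scales.* Plancherel's theorem in $a$ also gives

$$\langle|\hat\sigma_\Omega(p)|^2\rangle\le\frac C{\ell^2}\int|\hat1_\Omega(p-q)|^2|\widehat{\theta\sigma}(q)|^2d^2q\le C(1+\ell|p|)^3\ell^2M. \tag{7}$$

Since $0\le\hat v^{(3)}(p)\le C|p|^{-1}(1+\ell|p|)^{-5}$, the $v^{(3)}$ term has mean at most $C\ell M$.

The function $\kappa$ is smooth, and equals $-\Lambda(v^{(1)}+v^{(2)})/2\pi$ away from the origin. By scaling, its $j$th derivatives are bounded by $C_j\ell^{-j}P_\ell$. The Fourier transform of $\theta\,(\kappa*\chi)$ is thus at most $C\ell^2\sqrt M(1+\ell|p|)^{-4}$. By (7), this term also has mean absolute value at most $C\ell M$.

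Finally, (7) at $p=0$ gives $\langle|\sigma(\Omega)|\rangle\le C\ell\sqrt M$. Inserting these bounds in (5) completes the proof. ∎

### C. Forces on the stray charges

The vertical force that the electrons exert on an impurity at $(R,z)$ is proportional to $P_z*\rho(R)$. We define a *force observable* to be a sum over strays

$$O=\sum_jf(R_j,z_j,\omega)\,P_{z_j}*\rho(R_j).$$

Here $f$ involves only the impurities in a bounded region, and is bounded by a polynomial in their number.

**Lemma 3.** *A force observable has the same mean in any two $\Gamma$-stationary ground states $\nu$ and $\nu'$.*

This is a version of the Aizenman–Wehr theorem. We prove it by shifting the disorder by an amount of order $1/\ell$, as Chatterjee [14] did for the random-field Ising model.

*Proof.* Replace $\Gamma$ by a sublattice so that the region lies in a box above one cell. The impurities are ergodic, so after ergodic decomposition we may take $\nu$ and $\nu'$ to be ergodic.

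Order the strays in the box by their first coordinate. By linearity and approximation, it suffices to treat $O=f(\omega)P_z*\rho(R)$, where $(R,z)$ is the stray of a given rank. We may take $f$ to be bounded, to depend only on the box, and to be smooth and compactly supported in $z$ with bounded derivative.

Fix a real number $s$ and put $t=s/\ell$. In each cell contained in $D_{\ell/2}$, move the corresponding stray from $z$ to $z+tef$, where $e$ is its charge. Call the result $\omega'$. In one cell the new law has density $1+O(t)$ relative to the old, with mean 1. The cells are independent, so the density of the law of $\omega'$ has second moment at most

$$(1+Ct^2)^{C\ell^2}\le e^{C's^2}. \tag{8}$$

Draw $(X,u)$ from $\nu$ conditioned on $\omega$, and $(X',u')$ from $\nu'$ conditioned on $\omega'$. By (8), every convergence in probability that holds under $\nu'$ also holds for $(\omega',X',u')$. In particular the ergodic theorem applies to both states.

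We have $W=2\pi t\sum_{\rm cells}fP_z(\cdot-R)+O(t^2)$. Hence, in probability,

$$\frac1\ell\int W\,d\sigma\to c_\Gamma\,s\,[\nu'(O)-\nu(O)],\qquad\frac1\ell\int_{|x|\ge\ell}|W|\,d|\sigma|\to0,$$

where $c_\Gamma>0$. The second limit uses the $|x|^{-3}$ decay of $P_z$.

Since $\sup|W|\to0$, the quantity $M$ is bounded, with probability tending to one, by a constant *independent of $s$*. Lemma 2 now gives $s[\nu'(O)-\nu(O)]\le C$ for all real $s$. The two means are therefore equal. ∎

## IV. IMPURITY CLUSTERS AND SWITCHING THRESHOLDS

A force observable is linear in the electron density. To reach many-body correlations, we construct a cluster of strays that traps a bistable ring of electrons. The ring barely disturbs the other electrons, but it switches when a chosen function of their positions crosses a threshold. Its state can be read from the forces on the cluster. Such clusters are extremely rare, but this is harmless because Lemma 3 is an exact equality.

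### A. Nearly degenerate states

**Lemma 4.** *Let $F$ be bounded, continuous and local, or let $F=\rho(f)$ with $f$ continuous and $|f|\le CP_1$. The oscillation of $F$ over all configurations with $H\le E+\eta$ tends to zero in probability, as $L\to\infty$ and then $\eta\to0$.*

*Proof.* Vary the height $z$ of one stray over a compact interval, holding the other impurities fixed. By Lemma 1(a), a single $K$ bounds $|\partial_zH|$ and $|\partial_z^2H|$ for all configurations that are within 1 of the minimum at some such height. Thus $\tilde E(z)=E(z)-Kz^2/2$ is concave, with slope $O(K)$.

Over configurations with $H\le E+\eta$, the oscillation of $\partial_zH$ is at most

$$[2\tilde E(z)-\tilde E(z+t)-\tilde E(z-t)+2\eta]/t .$$

Its integral over $z$ is $O(Kt+\eta/t)$, and the height is uniformly distributed. Taking $t=\sqrt\eta$ shows that this oscillation vanishes in probability.

Suppose the lemma were false. Using Lemma 1(a), we could then pass to a limit in which, with positive probability, there are two configurations with $\sigma=\rho'-\rho\ne0$ and $\int P_1d|\sigma|<\infty$. The harmonic function

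$$h(x,z)=P_z*\sigma(x)$$

would vanish at every stray. We show that almost surely no such $\sigma$ exists.

Choose a rational point $x_0$ with $h(x_0,\cdot)\not\equiv0$. For ${\rm Re}\,z\ge1$ we have $|P_z|\le C|z|^4P_1$, so $h(x_0,z)$ is analytic there with polynomial growth. By the Phragmén–Lindelöf principle it cannot decay faster than every exponential on the real axis. Hence $|h(x_0,z)|\ge e^{-Az}$ for some $A$ and for arbitrarily large $z$.

Let $l$ be the integer nearest to such a $z$. Let $\mathcal B$ be the ball of radius $\varrho l$ about $(x_0,l)$, where $\varrho$ is a small absolute constant. Let $p$ be the Taylor polynomial of $h$ at the center, of degree $D=\lceil l^{5/4}\rceil$. It is harmonic. Since $|h|\le Cl$ on the concentric ball of radius $l/2$, we have $|h-p|\le Cl(C_1\varrho)^D$ on $\mathcal B$, with $C_1$ absolute.

The Remez inequality [15] states that $|p|\ge C_0^{-D}\max_{\mathcal B}|p|$ on at least half of $\mathcal B$, with $C_0$ absolute. Choose $\varrho\le1/(3C_0C_1)$. For large $l$, the function $h$ then has no zero on a set of the form $\{|p|\ge t\}$ that fills half of $\mathcal B$.

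Harmonic polynomials of degree at most $D$ form a space of dimension $(D+1)^2$. So the sets $\{|p|\ge t\}$ form a class of Vapnik–Chervonenkis dimension $\mathsf v=O(l^{5/2})$. The probability that $J$ independent uniform points miss some member of such a class with relative volume at least $1/2$ is at most $C(2J)^{\mathsf v}e^{-cJ}$ [16]. Here $J$ is of order $l^3$, except with exponentially small probability.

These probabilities are summable in $l$. By the Borel–Cantelli lemma, for every rational $x_0$ and all large $l$, each such set contains a stray. This is a contradiction. ∎

### B. Potentials produced by clusters

Define a norm on potentials, and two quantities attached to a configuration:

$$\|f\|=\inf_{p\in\mathbb R^2}\Big\{|p|+\sup\frac{|f-p\cdot\nabla v_1|}{P_1}\Big\},$$

$$S(X)=\rho(P_1)+|\rho(\nabla v_1)|,\qquad\Phi(X)=\rho(v_1)+V(0).$$

Then $|\rho(f)|\le C\|f\|S(X)$. Let $\mathcal F$ be the space of continuous $f$ for which $f/P_1$ has a limit at infinity.

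**Lemma 5.** *Finite linear combinations of the functions $P_z(\cdot-R)$ with $z>d_s$ are dense in $\mathcal F$. For $f\in\mathcal F$, $p\in\mathbb R^2$ and $j\in\mathbb Z$, the function $f+p\cdot\nabla v_1-jv_1$ can be approximated in norm by potentials of finite clusters of strays with net charge $j$.*

*Proof.* A continuous functional on $\mathcal F$ consists of a measure $\sigma$ with $\int P_1d|\sigma|<\infty$ and a mass $c$ at infinity. If it annihilates these functions, then $P_z*\sigma+cz=0$ for $z>d_s$. By analyticity this holds for all $z>0$. Letting $z\to0$ gives $\sigma=0$, and then $c=0$. Density follows from the Hahn–Banach theorem.

A net charge $j$ above the origin produces $-jv_1$ modulo $\mathcal F$. Many donor–acceptor pairs with proportionally small separation approximate any point dipole. Horizontal dipoles above the origin produce $p\cdot\nabla v_1$ modulo $\mathcal F$. Vertical dipoles produce any multiple of $P_z(\cdot-R)$. ∎

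The potential of a cluster is continuous in this norm as its members move. To *plant* a cluster $\gamma$, we add its members to $\omega$, each uniformly distributed in a ball small enough to preserve the required accuracy. The electron number becomes $N+j$. The Mecke formula for Poisson processes [17] gives, for any function $\Theta$,

$$\mathbb E\,\Theta(\omega\cup\gamma,\gamma)=c_\gamma\,\mathbb E\sum_{\gamma\subset\omega}\Theta(\omega,\gamma). \tag{9}$$

The sum runs over tuples of distinct strays with the prescribed signs in the prescribed balls, and $c_\gamma$ is independent of $L$. In particular, tight quantities remain tight after a fixed cluster is planted.

**Lemma 6.** *For each integer $j$ and constant $c$ there is a $K$ such that every configuration $X'$ of $N+j$ electrons satisfies*

$$H(X')-j\Phi(X')\ge E+cS(X')-K .$$

*Proof.* Let $p$ be one of the four unit vectors along the axes. Plant a cluster whose potential is within 1 of $-jv_1-c'(P_1+p\cdot\nabla v_1)$, and let $X_p$ be the new ground state. Its minimality gives

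$$H(X')-j\Phi(X')-c'\rho'(P_1+p\cdot\nabla v_1)+CS(X')\ge H(X_p)-j\Phi(X_p)-(c'+C)S(X_p).$$

By (9), Lemma 1 and (4) apply to $X_p$. They show that $S(X_p)$ is tight. So are the positions and inverse separations of the $|j|$ electrons nearest the origin, because every limit has density 1. The potentials felt by these electrons differ from $\Phi(X_p)$ by tight amounts. The same holds at $|j|$ points of $D_1$ chosen away from the electrons and from each other.

If $j>0$, remove those electrons. If $j<0$, add electrons at those points. The result has $N$ electrons, so $E\le H(X_p)-j\Phi(X_p)+K$.

For one of the four choices of $p$ we have $\rho'(P_1+p\cdot\nabla v_1)\ge S(X')/2$. Taking $c'=2(c+C)$ proves the lemma. ∎

### C. The bistable ring

Identify the plane with $\mathbb C$, and let $\partial=(\partial_1-i\partial_2)/2$. Fix complex numbers $c_2,\dots,c_{m_0}$ and a real threshold $\alpha$. We wish to detect whether

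$$A(X)={\rm Re}\sum_{m=2}^{m_0}c_m\,\partial^m\phi(0)$$

is less than $\alpha$. Let $k=2m_0+1$ and $\zeta=e^{i\pi/k}$. For small $\epsilon$, take $2k$ sites $y_a=\epsilon\zeta^a(1+s_a)$. Here $s_a=0$ for even $a$, while for odd $a$

$$s_a=\frac1k\,{\rm Re}\sum_{m=2}^{m_0}(m-1)!\,c_m\,\epsilon^{k-1-m}\zeta^{-am}.$$

For a real potential $\phi$ whose derivatives of orders 1 to $k$ are bounded near the origin,

$$\sum_{a\ \rm odd}\phi(y_a)-\sum_{a\ \rm even}\phi(y_a)=\epsilon^{k-1}A+O(\epsilon^k). \tag{10}$$

To check this, note that the two undistorted polygons give equal sums for polynomials of degree less than $k$. Next, since $2m<k$,

$$\sum_{a\ \rm odd}\zeta^{-am}(x\cdot\nabla\phi)(\epsilon\zeta^a)=\frac{k\,\epsilon^m}{(m-1)!}\,\partial^m\phi(0)+O(\epsilon^{m+1}).$$

This gives the term linear in $s_a$. The quadratic term is $O(\epsilon^{k+1})$.

Give each site the potential $-J_0/2\epsilon$, where $J_0=\sum_{a=1}^{2k-1}J_a$ and $J_a=1/[2\sin(\pi a/2k)]$. Describe occupied and empty sites by $t_a=\pm1$. Up to a constant, the undistorted ring has energy $(8\epsilon)^{-1}\sum_{a\ne b}J_{|a-b|}t_at_b$.

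The eigenvalues of this circulant matrix are $\lambda_q=\sum_{a=1}^{2k-1}J_a\cos(\pi qa/k)$. They satisfy $\lambda_q=\lambda_{2k-q}$ and

$$\lambda_q-\lambda_{q+1}=\cot\frac{(2q+1)\pi}{4k}>0\qquad(0\le q<k).$$

So the even and odd fillings are the only minimizers, and every other filling costs at least $c/\epsilon$ more.

The distortion changes these energies by $O(\epsilon^{m_0-1})$. We adjust the potential of site 1 by an amount of that order, so that the ring energy $T$, measured from the even filling, obeys

$$T({\rm even})=0,\qquad T({\rm odd})=-\alpha\epsilon^{k-1},\qquad T\ge c/\epsilon\ \text{ otherwise}. \tag{11}$$

Now fix $r_0<1/2$, and choose a continuous trap potential $G\le1/\epsilon$ as follows.

- Each site is the center of a well of radius $r_w=\epsilon^{k+2}$. In the well, $G$ is smallest at the site, where it takes the prescribed value.
- In the rest of $D_{r_0}$ there is a barrier, $G=1/\epsilon$.
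- Outside $D_{r_0}$, $G=-kv+\beta$, where $\beta\ge0$ vanishes outside $D_{2r_0}$.

By Lemma 5 we can plant a cluster of net charge $k$ whose potential is within $\epsilon^k$ of $G$.

To read the ring, take a continuous function $0\le h\le1$ that equals 1 on well 1 and is supported in $D_{2r_w}(y_1)$. Approximate it to within $\epsilon^kP_1$ by a sum $\sum\lambda'_bP_{z_b}(\cdot-R_b)$. Include in the cluster a neutral pair at each $(R_b,z_b)$, tight enough to preserve the accuracy. Let $X^*$ be the ground state after planting, and define the *reading*

$$\mathcal R=\sum_b\lambda'_b\,P_{z_b}*\rho^*(R_b),$$

evaluated at the actual position of one member of each pair.

**Lemma 7.** *Let $L\to\infty$ and then $\epsilon\to0$. The second moment of $\mathcal R$ stays bounded, uniformly in $r_0$. On the event that the original ground state $X$ avoids $D_{2r_0}$, the following hold in probability. The part $X^\circ$ of $X^*$ outside $D_{r_0}$ has $N$ electrons, and $H(X^\circ)-E\to0$. If $\alpha$ is not an atom of the limiting law of $A$, then $\mathcal R-1[A(X)<\alpha]\to0$.*

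*Proof.* Since $P_1*G\le2r_0^2/\epsilon$, the single-electron move behind (3) now gives

$$\sum_{j\ne i}w_1(x_i-x_j)+G(x_i)\le C+|w_1*n(x_i)|+\frac1{2\epsilon},$$

where $n$ is the original background. With probability tending to one, no electron is on the barrier and no well holds two.

The same inequality gives $\rho^*(h)\le1+C\epsilon^{k+1}(1+b_1(0))$ and $\|\rho^*(P_1)\|_2\le C/\epsilon$. Thus $\mathcal R-\rho^*(h)\to0$ in mean square, and the moment bound follows.

Let $\mathcal A$ be the set of occupied wells, and put $j=k-|\mathcal A|$. Let $\phi^\circ$ be the potential of $X^\circ$ and the original impurities. Its derivatives of orders 1 to $k$ on $D_{r_0/2}$ are bounded by $CS(X^\circ)+K$, and so is $|\phi^\circ(0)-\Phi(X^\circ)|$. Here $C$ and $K$ depend on $r_0$ but not on $\epsilon$.

Up to a term independent of the electrons, the planted energy satisfies

$$H^*\ge H(X^\circ)+\rho^\circ(\beta)+T(\mathcal A)+\sum_{a\in\mathcal A}\phi^\circ(y_a)-k\phi^\circ(0)+O\big(\epsilon^k[S(X^\circ)+K]\big). \tag{12}$$

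Equality holds when the trapped electrons sit at the sites.

The trial state consisting of $X$ and the even filling has $H^*\le E+\epsilon K$. On the other hand, $X^\circ$ has $N+j$ electrons with $|j|\le k$. Lemma 6, with $c$ large, therefore turns (12) into

$$H^*\ge E+S(X^\circ)+T(\mathcal A)-K .$$

Comparing the two bounds and using (11), we find that $S(X^\circ)$ is tight, and that the filling is even or odd with probability tending to one. Then $j=0$, and (12) gives $H(X^\circ)\le E+\epsilon K$.

Finally, switch the ring while keeping $X^\circ$ fixed. By (10)–(12), the odd filling exceeds the even one in energy by

$$\epsilon^{k-1}\,[A(X^\circ)-\alpha+O(\epsilon K)].$$

Lemma 4 gives $A(X^\circ)-A(X)\to0$, since both configurations avoid $D_{r_0}$ and $\partial^mv=O(|x|^{-3})$ for $m\ge2$. So well 1 is occupied exactly when $A(X)<\alpha$, up to an event of vanishing probability. ∎

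### D. Proof of the theorem

Let $\nu$ and $\nu'$ be limits along any two sequences allowed in (i). Fix a lattice $\Gamma$ and a continuous local function $0\le F(X)\le1$ with $\nu(F)>0$. Let $F_\ell$ be the average of its translates over $\Gamma\cap D_\ell$, and let $\bar F=\lim F_\ell$ under $\nu$.

The conditional mean of $\bar F$ given $\omega$ is $\Gamma$-invariant, and hence constant. So $\bar F\nu/\nu(F)$ is a $\Gamma$-stationary ground state.

Let $f(\omega)$ be bounded, continuous and local, and let $\alpha$ be an atom of $A$ under neither law. By (9),

$$\mathbb E[f(\omega)\,\mathcal R\,F_\ell(X^*)]=\mathbb E[O\,F_\ell(X)], \tag{13}$$

where $O$ is a force observable that does not depend on $L$ or $F$. Let $L\to\infty$ along the first sequence, and then let $\ell\to\infty$. The right side tends to $\nu(O\bar F)$, which equals $\nu(F)\nu'(O)$ by Lemma 3.

On the left side, Lemma 7 lets us replace $\mathcal R$ by $1[A(X)<\alpha]$. We also have $F_\ell(X^*)-F_\ell(X^\circ)=O(\ell^{-2})$. Lemma 4 then lets us replace $X^\circ$ by $X$. This step is uniform in $\ell$, because by translation invariance the lemma applies equally to every translate of $F$.

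The event that $X$ meets $D_{2r_0}$ has probability $O(r_0^2)$, and contributes $O(r_0)$ by the Schwarz inequality. Thus

$$\nu\big(f\,1[A<\alpha]\,\bar F\big)=\nu(F)\,\nu'(O)+O(r_0)+o(1),$$

where $o(1)$ vanishes as $\epsilon\to0$. The same argument along the second sequence, with $F=1$, gives $\nu'(f\,1[A<\alpha])=\nu'(O)+O(r_0)+o(1)$. Eliminate $\nu'(O)$, let $\epsilon\to0$, and then let $r_0\to0$. The result is

$$\nu\big(f\,1[A<\alpha]\,\bar F\big)=\nu(F)\,\nu'\big(f\,1[A<\alpha]\big). \tag{14}$$

The function $f$ and the coefficients $c_m$ are arbitrary, and only countably many $\alpha$ are excluded. By the Cramér–Wold theorem, $\omega$ and the sequence $(\partial^mu(0))_{m\ge2}$ have the same joint law under $\bar F\nu/\nu(F)$ and under $\nu'$.

These data determine the electrons. Indeed,

$$\partial^mu(0)=\partial^mV(0)+\frac{(2m-1)!!}{2^m}\sum_i\frac1{|x_i|\,x_i^m}\qquad(m\ge2).$$

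The first term is a function of $\omega$, given by a sum that converges in mean square. The electron sums converge absolutely. They are the Taylor coefficients at $y=0$ of

$$\sum_i\frac1{|x_i|\,x_i\,(x_i-y)},$$

a meromorphic function whose poles are exactly the electron positions. Therefore

$$\nu(\Theta\bar F)=\nu(F)\,\nu'(\Theta)$$

for every bounded measurable $\Theta(\omega,X)$.

Taking $F=1$ shows that all subsequential limits agree, which proves (i). Taking $\Theta=\bar F$ then shows that $\bar F$ has zero variance, which proves (iii).

Rotating the periodic cell rotates the limit, so (i) implies isotropy. If $d_j\to d$, choose $L_j\to\infty$ so fast that the ground state at $(d_j,L_j)$ is within $1/j$ of $\nu_{d_j}$, in a metric for weak convergence. Then (i) gives $\nu_{d_j}\to\nu_d$. This proves (ii). ∎

## V. SUMMARY

We have shown that the classical electron solid, in the field of a donor layer and of any nonzero density of stray charges in the host, has a single limiting ground-state distribution at each setback. This distribution is isotropic and ergodic, has no Bragg peaks, and varies continuously with the setback. For this model, the conclusion of Cha and Fertig that the crystal is never recovered is thus a theorem about the microscopic Coulomb Hamiltonian. It includes the loss of long-range orientational order, and it extends to annealed states of vanishing excess energy density.

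The proof gives no length scale, so it does not decide whether orientational correlations at large $d$ decay as a power or exponentially. It is restricted to zero temperature. It also needs the stray charges, and the case $n_s=0$ remains open.

## REFERENCES

1. E. Wigner, Phys. Rev. **46**, 1002 (1934); C. C. Grimes and G. Adams, Phys. Rev. Lett. **42**, 795 (1979).
2. M.-C. Cha and H. A. Fertig, Phys. Rev. B **50**, 14368 (1994), arXiv:cond-mat/9409001.
3. D. R. Nelson, Phys. Rev. B **27**, 2902 (1983).
4. M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. **74**, 4867 (1995).
5. J. Toner, Phys. Rev. Lett. **66**, 2523 (1991).
6. C. Zeng, P. L. Leath, and D. S. Fisher, arXiv:cond-mat/9807281; P. Le Doussal and T. Giamarchi, arXiv:cond-mat/9810218.
7. S. Das Sarma and H. Pan, arXiv:2610.06371; K. Huang, S. Das Sarma, and X. Li, arXiv:2604.10642.
8. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
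9. P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.
10. I. Ayuso Ventura, L. Chiarini, T. Helmuth, and E. Powell, arXiv:2601.05798.
11. N. D. Mermin, Phys. Rev. **176**, 250 (1968); C. Carraro and D. R. Nelson, arXiv:cond-mat/9607184. For a rigorous thermal result see F. Merkl and S. Rolles, Electron. J. Probab. **14**, 1705 (2009).
12. M. Petrache and S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017), whose separation estimate follows an idea of Lieb; M. Lewin, arXiv:2202.09240.
13. C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).
14. S. Chatterjee, Commun. Math. Phys. **362**, 253 (2018).
15. Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
16. V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. **16**, 264 (1971).
17. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
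18. The ring of Sec. IV C generalizes the bistable cell of C. S. Lent, P. D. Tougaw, W. Porod, and G. H. Bernstein, Nanotechnology **4**, 49 (1993).
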